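# The threshold for explosive condensation in one-dimensional symmetric mass transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles on a ring of $L$ sites jump symmetrically between neighbouring sites, at a rate of order $(mn)^\gamma$ when the two sites hold $m$ and $n$ particles. Chau, Connaughton and Grosskinsky predicted in 2015 that, above the critical density, the time to form a condensate tends to zero for $\gamma>3$ and grows like $L^{3-\gamma}$ for $2<\gamma<3$. We prove this threshold and this exponent at every supercritical density. We also show that $\gamma=3$ is not explosive.

## 1. Introduction

Fix $a>0$, $\gamma>2$, and a function $g$ with $g(0)=0$ and $g(n)\asymp n^\gamma$ for $n\ge1$. Let $\eta_x$ be the number of particles at $x\in\mathbb Z/L\mathbb Z$. A particle jumps from $x$ to each neighbour $y$ at rate
$$g(\eta_x)\,(a+g(\eta_y)).$$
The model of [3] is $g(n)=n^\gamma$. The symmetric version of the Waclaw–Evans model [2] is $g(n)=(n+d)^\gamma-d^\gamma$, $a=d^\gamma$.

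The process is reversible for the product of the probability measure $\nu$ defined by
$$\nu(n)(a+g(n))=\nu(n+1)g(n+1)\asymp1. \tag{1}$$
The last relation holds because $\prod_{n\ge1}(1+a/g(n))$ converges. The critical density $\rho_c=\sum n\nu(n)$ is finite. In equilibrium at density $\rho>\rho_c$, one site holds $(\rho-\rho_c+o(1))L$ particles (see [3]).

**Theorem.** Let $\rho>\rho_c$ and $0<b<\rho-\rho_c$. Start either from i.i.d. occupations with mean $\rho$ and a finite exponential moment, or from $\lfloor\rho L\rfloor$ independently and uniformly placed particles. Let
$$T_L=\inf\{t:\max_x\eta_x(t)\ge bL\}.$$

1. If $\gamma>3$, then with probability tending to one
$$(\log L)^{-2\gamma}\le T_L\le(\log L)^{-(\gamma-3)/4}.$$
For Poisson occupations or uniformly placed particles, the upper bound improves to $(\log L)^{3-\gamma+o(1)}$.
2. If $2<\gamma\le3$, then $\log T_L/\log L\to3-\gamma$ in probability, and
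$$\lim_{s\downarrow0}\limsup_{L\to\infty}\mathbb P(T_L\le sL^{3-\gamma})=0.$$

In particular, $T_L\to0$ in probability if and only if $\gamma>3$.

**Previous work.** Waclaw and Evans [2] discovered explosive condensation for totally asymmetric jumps. For symmetric jumps, [3] predicted the threshold $3$ and the time scales $L^{3-\gamma}$ and $(\log L)^{3-\gamma}$. Both papers rest on heuristics and simulation. The closest rigorous results are the following.

- *Models without space.* Non-existence and instantaneous gelation for the exchange-driven growth equations are proved in [1,4,5]. There the threshold is $2$. Particle derivations of these equations are in [6,7], and instantaneous gelation for mean-field stochastic coagulation is treated in [8].
- *Fixed finite graphs.* The formation of a condensate is understood for inclusion and zero-range processes [9,10].
- *Growing rings.* The motion of an existing zero-range condensate is treated in [11]. Kim and Landim [12] treat finitely many existing condensates in the inclusion process ($\gamma=1$, with $a\to0$ rapidly).

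To my knowledge, the theorem is the first proof of explosive condensation for these models on any finite-dimensional lattice. It does not determine the exact power of $\log L$, and it does not cover the endpoint $b=\rho-\rho_c$, asymmetric jumps or higher dimensions.

**Method.** The key idea of Esenturk [1, Lemma 1] is that a symmetric exchange kernel acts on test functions only through second differences. We apply this edge by edge to a height function $J$. The dominant rates $g(\eta_x)g(\eta_y)$ then annihilate every function that is affine in each height separately.

A large cluster is a large step of $J$, so it skips an interval of levels. We build a separately affine function that counts the sites where $J$ is near a given level, and show that it is almost a martingale. Hence skipped levels stay skipped and large clusters survive. A cluster of size $M$ accumulates "activity" $\int g(\eta_x)\,dt$ at rate $M^\gamma$. A second-moment inequality shows that activity much larger than $M^3$ forces a larger cluster. The resulting times $M^{3-\gamma}$ are summable over dyadic $M$ exactly when $\gamma>3$.

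Section 4 also uses the entropy method of Guo, Papanicolaou and Varadhan [13], localised as in Fritz [14].

## 2. The cancellation

Extend configurations periodically to $\mathbb Z$. Write $\mathcal L$ for the generator, $\Delta$ for the discrete Laplacian, and
$$g_x=g(\eta_x),\qquad \eta(I)=\sum_{x\in I}\eta_x,\qquad \bar\eta_r(x)=\frac1{2r}\sum_{1\le|i|\le r}\eta_{x+i}.$$
Let $u_x$ be the total jump rate across the edge $\{x,x+1\}$. We omit integer parts throughout.

Define heights by $J_x-J_{x-1}=\eta_x-\rho_c$, with $J_0=0$ at time $0$. A jump $x\to x+1$ lowers $J_x$ and its periodic copies by one, and the reverse jump raises them. Heights can descend only slowly in space:
$$J_y\ge J_x-\rho_c(y-x)\qquad(y\ge x). \tag{2}$$

Call $\Phi$ *multi-affine* if it is a sum of terms, each affine in every height separately and involving no two indices congruent modulo $L$. The height $J_x$ rises at rate $g_xg_{x+1}+ag_{x+1}$ and falls at rate $g_xg_{x+1}+ag_x$. So for multi-affine $\Phi$, with $\partial_x=\partial/\partial J_x$,
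$$\mathcal L\Phi=a\sum_{x\in\mathbb Z}g_x(\partial_{x-1}-\partial_x)\Phi. \tag{3}$$
In particular $\mathcal L\eta_x=a\Delta g_x$, and therefore
$$\mathcal L\eta_x^2\ge u_x-4a\eta_xg_x. \tag{4}$$
If $k$ is even and $k(0)=k(1)$, then $h_x=(k*\eta)_x$ is unchanged by every jump that changes $\eta_x$. Hence
$$\mathcal L(\eta_xh_x)=ah_x\Delta g_x+a\eta_x(\Delta k*g)_x. \tag{5}$$

**Lemma 1.**

(a) On configurations with $N\le2\rho L$ particles there is a function $\Phi$ with $|\Phi|\le CL^3$ and
$$\mathcal L\Phi\ge\sum_{x\bmod L}g_x\Big(\frac{N-\eta_x}{L-1}-\rho_c\Big).$$

(b) Let $1\le r\le\min(S,L/4)$ and $\chi_x=\operatorname{sech}((x-z)/S)$. There is a function $\Phi$ with $|\Phi|\le Cr\sum_x\chi_x\eta_x\,\eta([x-r,x+r])$ and
$$\mathcal L\Phi\ge\sum_{x\in\mathbb Z}\chi_xg_x\Big[\Big(1-\frac{Cr}S\Big)\bar\eta_r(x)-\rho_c-\frac CS-\frac{Cr\eta_x}{S^2}\Big].$$

*Proof.* Define $\psi(0)=0$ and
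$$\psi(n+1)-\psi(n)=\frac{\sum_{i\le n}\nu(i)(i-\rho_c)}{\nu(n)(a+g(n))}.$$
These increments are bounded and nonpositive. By (1),
$$(a+g(n))(\psi(n+1)-\psi(n))-g(n)(\psi(n)-\psi(n-1))=n-\rho_c.$$
Site $y$ gains particles at rate $(g_{y-1}+g_{y+1})(a+g_y)$ and loses them at rate $(g_{y-1}+g_{y+1}+2a)g_y$. Since $\psi$ is nonincreasing,
$$\mathcal L\psi(\eta_y)\ge(g_{y-1}+g_{y+1})(\eta_y-\rho_c). \tag{6}$$

(a) Let $q$ be uniform on the nonzero sites of the ring. Solve $\Delta k=q-\frac12\mathbf 1_{\{\pm1\}}$ on the ring with $k$ even and $|k|\le CL$. Since $\Delta k(0)=0$, we have $k(0)=k(1)$. Take
$$\Phi=\tfrac1{2a}\sum\eta_xh_x+\tfrac12\sum\psi(\eta_x).$$
The nearest-neighbour terms in (5) and (6) cancel, which gives the claim.

(b) Let $q$ be uniform on $\{1\le|i|\le r\}$. Put $k(i)=\sum_{d>|i|}q(d)(d-|i|)$ for $i\ne0$, and $k(0)=k(1)$. Again $\Delta k=q-\frac12\mathbf 1_{\{\pm1\}}$. Moreover
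$$|h_{x\pm1}-h_x|\le r\bar\eta_r(x),\qquad 0\le h_x\le r\eta_x+2r^2\bar\eta_r(x).$$
By (5) and summation by parts,
$$\mathcal L\sum_x\chi_x\eta_xh_x=a\sum_xg_x\big[\Delta(\chi h)_x+(\Delta k*(\chi\eta))_x\big].$$
Use $\chi_y\le e^{|x-y|/S}\chi_x$ and $|\Delta\chi|\le C\chi/S^2$. Half the bracket is then at least
$$\chi_x\Big[\Big(1-\frac{Cr}S\Big)\bar\eta_r(x)-\frac{Cr\eta_x}{S^2}\Big]-\tfrac12e^{1/S}\sum_{y=x\pm1}\chi_y\eta_y.$$
Take $\Phi=\frac1{2a}\sum\chi_x\eta_xh_x+\frac12e^{1/S}\sum\chi_x\psi(\eta_x)$ and apply (6). ∎

## 3. The estimate at one scale

Fix $0<\beta<\min(1,\gamma-2)/(10\gamma)$ and set
$$\alpha=3-\gamma+4\gamma\beta<1,\qquad\theta=\min(\tfrac12,1-\tfrac2\gamma),\qquad\kappa=\theta\beta/6.$$
Then fix $\varepsilon>0$, sufficiently small in terms of $\beta$. For large $M$ put
$$\Lambda=M^\varepsilon,\qquad R=\Lambda^{12}M,\qquad p=M^\beta.$$

Let $\rho_1=(\rho+\rho_c)/2$. A configuration is *$M$-regular* if every finite interval $I\subset\mathbb Z$ satisfies
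$$\rho_1|I|-\sqrt M\le\eta(I)\le2\rho|I|+M.$$
The *activity* of $I$ up to time $t$ is $\int_0^t\sum_{x\in I}g_x$. Define three stopping times:

- $t_M$ is the first time some interval of $M$ sites has activity $M^3$.
- $t_M^*$ is the first time some interval of $M$ sites has activity $\Lambda^{10}M^3$.
- $\sigma_M$ is the first time some site holds at least $\Lambda^{-120}M$ particles.

**Proposition 2.** Let $M$ be large, let $\Lambda^3M\le L\le e^{\sqrt\Lambda}$, and start from an $M$-regular configuration. With probability at least $1-2M^{-\kappa}$, both of the following hold.

(a) If $t_M\le M$, then $\sigma_M\le t_M$.

(b) If $\sigma_M\le M/2$, then $t_M^*\le\sigma_M+M^\alpha$.

The proof occupies the rest of this section and Sections 4–6.

**Conventions.** Constants $c,C$ may depend on the model, $\rho$ and $\beta$, but not on $\varepsilon$, $M$ or $L$. We write $A\lesssim B$ for $A\le M^{C\varepsilon\log(1/\varepsilon)}B$. We take $\varepsilon$ so small that every such factor below is at most $M^{\kappa/2}$.

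*Negligible* means $O(e^{-c\Lambda})$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. Union bounds over $L^C$ events preserve this property.

We use the following consequence of Freedman's inequality [15], applied on dyadic ranges of the variance. A martingale started at $0$, with jumps at most $1$ and predictable quadratic variation $V_t\le M^C$, is w.o.p. bounded by $C(\sqrt{\Lambda V_t}+\Lambda)$ for all $t$.

Let $\tau^*$ be the minimum of $M$, $t_M^*$, and the first time $\max_x|J_x(t)-J_x(0)|\ge R$. Define $\tau\le\tau^*$ in the same way, with $t_M$ and $\Lambda^2M$ in place of $t_M^*$ and $R$. Up to time $\tau^*$, every interval $I$ satisfies
$$\eta(I)\le C(|I|+R),\qquad\int_0^{\tau^*}\sum_{x\in I}g_x\lesssim M^2(|I|+M). \tag{7}$$

**Lemma 3.** W.o.p. the following hold for every site $z$ and every $[t_1,t_2]\subset[0,\tau^*]$ such that $t_1$ is $0$ or a jump time. All integrals are over $[t_1,t_2]$.

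(a) If $m\ge1$ and $\eta_z\le m$ on $[t_1,t_2)$, then $\int u_z\le Cm\int g_z+C\Lambda m^2$.

(b) For $1\le r\le M$, let $Y_z=r^{-2}\sum_x(r-|x-z|)_+J_x$ and $A=r^{-2}\int\sum_{|x-z|\le r}g_x$. Then
$$|Y_z(t_2)-Y_z(t_1)|\le C\big(A+\sqrt{\Lambda RA}+\Lambda R/\sqrt r\big).$$
If $t_2\le\tau$, then $R$ may be replaced by $\Lambda^2M$.

(c) Let $r\le M$, $S\le R$ and $1/\delta\le M$ be positive integers with $rR/S^2\le\delta$. With $\chi_x=\operatorname{sech}((x-z)/S)$,
$$\int\sum_x\chi_xg_x\bar\eta_r(x)\le(\rho_c+C\delta)\int\sum_x\chi_xg_x+C\Lambda rR^2/\delta.$$

*Proof.* Suppose that $0\le\Phi\le B$ and $\mathcal L\Phi\ge v-w$, where $v,w\ge0$. For $0<\delta\le1$ the process
$$\Big(1+\delta-\frac{\delta\Phi}B\Big)\exp\Big(\frac\delta B\int\Big(\frac v{1+\delta}-w\Big)\Big)$$
is a supermartingale, because its first factor lies in $[1,1+\delta]$. So, starting from any stopping time, with probability at least $1-2e^{-\Lambda}$ we have at all later times
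$$\int v\le(1+\delta)\int w+2\Lambda B/\delta.$$
Applying this to (4) gives (a). Applying it to Lemma 1(b), where $|\Phi|\le CrR^2$ by (7), gives (c). Here we use $r/S\le\min(\delta,\Lambda^{-6})$.

In (b), the integrated drift of $Y_z$ is at most $CA$ in absolute value, by (3). Its predictable quadratic variation is at most $CRA+C\Lambda R^2/r$, by (a). Now apply Freedman's inequality.

The expected number of jumps before $\tau^*$ is at most $L^C$. A union bound over starting times and parameters finishes the proof. ∎

Take $r=M$ in (b). Each $Y_z$ moves by $o(R)$ before $\tau^*$, and by $o(\Lambda^2M)$ before $\tau$. By (2),
$$Y_{x-M}-CM\le J_x\le Y_{x+M}+CM,$$
and initially $|Y_{x\pm M}-J_x|\le CM$. So the height restrictions are not reached, and w.o.p.
$$\tau=M\wedge t_M,\qquad\tau^*=M\wedge t_M^*. \tag{8}$$

## 4. The height is flat next to active sites

Define
$$\omega_x=p^{-2}\sum_{r=1}^p\big(|J_{x+r}-J_x|+|J_{x-1}-J_{x-1-r}|\big).$$
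This does not depend on $\eta_x$.

**Lemma 4.** W.o.p., every interval $I$ of length $R$ satisfies
$$\int_0^{\tau^*}\sum_{x\in I}g_x\omega_x\le M^{3-5\kappa}.$$

*Proof.* Define $D_x$ like $\omega_x$, with negative parts in place of absolute values. Then $D_x\le2\rho_c$ and
$$\omega_x=2D_x+p^{-2}\sum_{r=1}^p2r(\bar\eta_r(x)-\rho_c).$$
Lemma 3(c), with $S=R$ and $\delta=M^{-1/2}$, gives $\int\sum\chi_xg_x(\bar\eta_r(x)-\rho_c)\lesssim pM^{5/2}$ for all $r\le p$. It therefore suffices to show that, for each $z$, w.o.p.
$$\int_0^{\tau^*}\sum_{|x-z|\le M}g_xD_x\lesssim M^{3-6\kappa}. \tag{9}$$

For a stopping time $\varsigma\le\tau^*$, let $\mu$ be the expected occupation measure of $\eta$ on $[\varsigma,\tau^*]$, conditional on the past at $\varsigma$. Its total mass is at most $M$. We will prove, uniformly in $\varsigma$,
$$\sum_{|x-z|\le M}\mu(g_xD_x)\lesssim M^{3-6\kappa}. \tag{10}$$
This implies (9) by Khas'minskii's argument. Each further increment of twice the bound in (10) has conditional probability at most $1/2$, so $\Lambda$ such increments have negligible probability.

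*Step 1: entropy production.* For an interval $B$, let $G_B$ be $1$ plus the density of the $B$-marginal of $\mu$ with respect to $\nu^{\otimes B}$. For an edge $e\subset B$ put
$$\mathcal D_e(B)=\sum c(\eta,\eta')\Big(\sqrt{G_B(\eta)}-\sqrt{G_B(\eta')}\Big)^2.$$
The sum is over unordered pairs of configurations on $B$ that differ by a jump across $e$. The conductance $c(\eta,\eta')$ is $\nu^{\otimes B}(\eta)$ times the rate of that jump. By convexity, $\mathcal D_e(B)$ increases with $B$.

Let $B_n=[z-n,z+n]$, $G_n=G_{B_n}$, $d_n=\sum_{e\subset B_n}\mathcal D_e(B_n)$ and $n_0=M^{3/2}$. We claim that
$$d_{2M}\lesssim M^{3/2}. \tag{11}$$

Suppose first that $L>5n_0$, and let $n\le2n_0$. The function $\phi=\log G_n$ satisfies $0\le\phi\le Cn\log M$. By Dynkin's formula, $-\mu(\mathcal L\phi)\le Cn\log M$. The interior edges contribute at least $4d_n$ to $-\mu(\mathcal L\phi)$.

A boundary edge $e$ contributes to $\mu(\mathcal L\phi)$ the amount
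$$\sum c(\eta,\eta')\,\big(G_{n+1}(\eta)-G_{n+1}(\eta')\big)\,y,\qquad y=\phi(\eta')-\phi(\eta),$$
where each pair is ordered so that $y\ge0$. Only pairs with all occupations at most $CR$ contribute. We split them in two.

- Pairs with $y\le\Lambda$ contribute at most $C\Lambda\big(\mathcal D_e(B_{n+1})(\mu(u_e)+R^2)\big)^{1/2}$, by Cauchy–Schwarz and (1).
- Pairs with $y>\Lambda$ contribute at most a negligible amount, because $G_{n+1}(\eta)\le M^CG_n(\eta)=M^Ce^{-y}G_n(\eta')$ and $\sum c\,G_n(\eta')\le M^C$.

Let $v_n$ be $R^2$ plus the sum of $\mu(u_e)$ over the two boundary edges. We have shown
$$4d_n\le Cn\log M+C\Lambda\sqrt{v_n(d_{n+1}-d_n)}.$$
By (4), $\mu(u_x)\le CR\mu(g_x)+CR^2$. So, by (7), $v_n\lesssim M^3$ for at least half of the $n\in[n_0,2n_0)$.

If $d_{n_0}\ge\Lambda n_0$, it follows that $d_{n+1}/d_n\ge1+d_{n_0}/(C\Lambda^2v_n)$ on this range. Since $d_{2n_0}\le M^C$, this forces $d_{n_0}\lesssim M^3/n_0$. In either case (11) holds.

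If $L\le5n_0$, use the whole ring in place of $B_n$. There are no boundary terms, and the total Dirichlet form is at most $CL\log M$. This again gives (11).

*Step 2: resampling the neighbours.* Fix $x$ and let $U=[x-p,x+p]$ and $\varphi=\sqrt{G_U}$. Describe a configuration on $U$ by its total mass $m\le CR$ and its restriction $\zeta$ to $U\setminus\{x\}$. Write $\nu$ also for product weights. By (1), $\nu(\eta)g(\eta_x)\asymp\nu(\zeta)$ when $\eta_x\ge1$.

Suppose $\eta_x\ge p^2$. Let $\xi=(\xi_1,\dots,\xi_{4p})$ have sum less than $p^2$. Such $\xi$ have total $\nu$-probability at least $1/2$. Move the cluster from $x$ to $x+p$, then to $x-p$, then back to $x$. At the $i$-th move it absorbs the contents of the next site and leaves $\xi_i$ particles behind.

The final configuration $\eta^\xi$ depends only on $(m,\xi)$. Its sites other than $x$ hold distinct coordinates of $\xi$, and $\eta^\xi_x\ge1$. We have
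$$\mu(g_xD_x\mathbf 1_{\eta_x\ge p^2})\le C\sum_{m,\zeta,\xi}\nu(\zeta)\nu(\xi)D_x(\zeta)\Big[\varphi(\eta^\xi)^2+\big(\varphi(\eta)-\varphi(\eta^\xi)\big)^2\Big].$$

The von Bahr–Esseen inequality [16] states that $\mathbb E|\sum X_i|^s\le2\sum\mathbb E|X_i|^s$ for independent centred $X_i$ and $1\le s\le2$. With $s=\min(2,\gamma/2)<\gamma-1$ it gives $\sum_\zeta\nu(\zeta)D_x(\zeta)\le Cp^{-\theta}$. So the first term contributes at most $Cp^{-\theta}(\mu(g_x)+R)$.

For the second term, use $D_x\le2\rho_c$ and Cauchy–Schwarz over the $4p$ moves. A move across an edge $e$ consists of at most $CR$ single jumps. By (1), each has conductance comparable to the $\nu$-weight of the configuration off $e$. That configuration consists of $2p-1$ distinct coordinates of $(\zeta,\xi)$, and the weights of the other coordinates sum to at most one. Each move therefore costs at most $CR\,\mathcal D_e(U)$. The second term contributes at most $CpR\sum_{e\subset U}\mathcal D_e(U)$.

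Finally, $\mu(g_x\mathbf 1_{\eta_x<p^2})\le CMp^{2\gamma}$. Summing over $x$ and using (7) and (11), the left side of (10) is
$$\lesssim M^3p^{-\theta}+p^2M^{5/2}+M^2p^{2\gamma}\lesssim M^{3-6\kappa}.\qquad∎$$

## 5. Counting sites near a level

Fix a level $j\in\mathbb R$ and a width $K\in[M^{1-\kappa},M]$. By regularity, there is an interval $\mathcal W$ of length at most $CR$, called the *window*, with the following properties up to time $\tau^*$:

- $|J_x-j|\le C_1R$ within distance $p$ of $\mathcal W$.
- $J_x\le j-R$ for $x\le\min\mathcal W+p$, and $J_x\ge j+R$ for $x\ge\max\mathcal W-p$.

Up to time $\tau$ we may instead use a *short window*, defined with $\Lambda^2M$ in place of $R$. Its length is less than $L/2$.

Given $J$, let $\xi_i\in\{j-C_1R,\,j+C_1R\}$ be independent with means $J_i$. Put $f(v)=\operatorname{sech}((v-j)/K)$ and
$$F_y=\mathbb E_\xi f\Big(\frac1p\sum_{i=y}^{y+p-1}\xi_i\Big),\qquad\bar J_y=\frac1p\sum_{i=y}^{y+p-1}J_i,\qquad\ell_{j,K}=\sum_{y\in\mathcal W}F_y.$$
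The function $F_y$ is the polar form of a Bernstein polynomial, and it is exactly multi-affine.

We have $|f'|\le f/K$, $|f''|\le f/K^2$ and $R\le K\sqrt p$. Hoeffding's and Jensen's inequalities therefore give
$$F_y\asymp f(\bar J_y),\qquad|\partial_iF_y|\le\frac{CF_y}{pK},\qquad|\partial_i\partial_{i'}F_y|\le\frac{CF_y}{(pK)^2}. \tag{12}$$

Let $x-p\le y<x$. The derivatives $\partial_{x-1}F_y$ and $\partial_xF_{y+1}$ are values of one symmetric function of $p-1$ heights. The second list of arguments is obtained from the first by replacing $J_y$ with $J_{x-1}$, and $J_x$ with $J_{y+p}$. Hence
$$|\partial_{x-1}F_y-\partial_xF_{y+1}|\le\frac{CF_y}{(pK)^2}\big(|J_{x-1}-J_y|+|J_{y+p}-J_x|\big). \tag{13}$$
The possibly large step $J_x-J_{x-1}$ does not appear in the bracket. Terms at the ends of the window are negligible, so (3) gives
$$|\mathcal L\ell_{j,K}|\le CK^{-2}\sum_xg_x\omega_x\max_{y\in\mathcal W\cap[x-p,x)}F_y+\text{negligible}. \tag{14}$$

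**Lemma 5.** W.o.p., $J_x-J_{x'}\le3\Lambda M^{1-\kappa}$ for all $x<x'$ and all $t\le\tau$.

*Proof.* Let $K=M^{1-\kappa}$ and fix an integer $j$. On the short window of $j$, define $F$ for the level $j$ and $F'$ for the level $j-\Lambda K$. The function
$$W=\sum_{y+p\le y'}F_yF'_{y'}$$
is multi-affine. A term is negligible unless $\bar J_y-\bar J_{y'}\ge2K$. Thus $W$ is initially negligible, by regularity. By (2), the terms with $y'=y+p$ are always negligible.

We claim that each row sum $\sum_{y'}F_yF'_{y'}$ is at most $CW/K$ plus a negligible amount. If the row has a term with $\bar J_{y'}\le\bar J_y-2K$, let $y_1>y$ be the first index with $\bar J_{y_1}\le\bar J_y-K$. By (2), $\bar J$ descends by at most $\rho_c$ per step. So the $K/\rho_c$ indices before $y_1$ all have $F\asymp F_y$. Also, every $y'>y$ with $\bar J_{y'}\le\bar J_y-2K$ satisfies $y'\ge y_1+p$. Summing over those $K/\rho_c$ rows proves the claim. The same argument applies to columns.

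Apply (3) and (13) to each factor. The boundary terms from shifting the index are negligible, so
$$\mathcal LW\le CK^{-3}W\sum_xg_x\omega_x+\text{negligible},$$
where $x$ ranges within distance $p$ of the window. By Lemma 4, $K^{-3}\int\sum g_x\omega_x\le1$ w.o.p. Stop when this bound is reached, and apply the maximal inequality to $W\exp(-CK^{-3}\int\sum g_x\omega_x)$. It follows that w.o.p. $W\le1/M$ on $[0,\tau]$. By periodicity, we need this for only $O(L)$ integers $j$.

A drop of more than $3\Lambda K$ in $J$ would make $\bar J$ descend through both $j$ and $j-\Lambda K$ for some such $j$, in steps of at most $\rho_c$. This would give $W\ge c$. ∎

From now on write $\sigma=\sigma_M$.

**Lemma 6.** W.o.p., $\tau\wedge\sigma<t_M$.

*Proof.* Work on $[0,\tau\wedge\sigma]$ with short windows. Let $K=\Lambda^{-27}M$ and $m=\Lambda^{-120}M$.

By regularity, $\ell_{j,K}(0)\le CK$. By (14) and Lemma 4, the integrated drift of $\ell_{j,K}$ is $o(K)$. By (12) and Lemma 3(a), its predictable quadratic variation is at most
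$$CK^{-2}(m\Lambda^2M^3+\Lambda^3Mm^2)\le K^2/\Lambda.$$
So w.o.p. $\ell_{j,K}\le CK$ throughout, for each of the $O(L)$ integer levels in one period.

It follows that $J_{x+r}-J_x\ge K$ for all $x$, where $r=C'K$ and $C'$ is a large constant. Otherwise Lemma 5 would confine $J$ on $[x,x+r]$ to an interval of length $2K$, which would give $\ell_{j,K}\ge cr$ for some $j$.

Thus $\bar\eta_r\ge\rho_c+1/C'$ everywhere. Lemma 3(c), with $S=R$ and $\delta=1/\Lambda$, now bounds the activity of every interval of $M$ sites by
$$C\Lambda^2KR^2=CM^3/\Lambda<M^3.\qquad∎$$

Lemma 6 and (8) prove Proposition 2(a). They also show that, w.o.p., $\sigma\le M/2$ implies $\sigma\le\tau$.

## 6. Large clusters survive

Condition on the past at time $\sigma$. Assume that $\sigma\le\tau$ and that the bound of Lemma 5 holds at time $\sigma$. We show that some site holds at least $M^{1-3\beta}$ particles at every time in $[\sigma,\tau^*)$.

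Say that a pair $(j,K)$ is *spanned* if some site $x$ has $J_{x-1}\le j-K/2$ and $J_x\ge j+K/2$.

### 6.1 The first bound

Choose $x$ with $\eta_x(\sigma)\ge\Lambda^{-120}M$. Put
$$j_0=\tfrac12\big(J_{x-1}(\sigma)+J_x(\sigma)\big),\qquad K_0=\Lambda^{-121}M,\qquad s_0=M^{1-3\kappa}.$$
At time $\sigma$ the pair $(j_0,K_0)$ is spanned. By Lemma 5, all heights to the left of $x$ are below $j_0-\Lambda K_0/3$, and all others are above $j_0+\Lambda K_0/3$. Hence $\ell_{j_0,K_0}(\sigma)\le Cp$.

By (14) and Lemma 4, w.o.p. $\int|\mathcal L\ell_{j_0,K_0}|\lesssim M^{1-5\kappa}$. Stop when this bound is reached and apply optional stopping to the nonnegative process $\ell_{j_0,K_0}$. Outside an event of probability $M^{-\kappa}$,
$$\ell_{j_0,K_0}\le s_0\quad\text{on }[\sigma,\tau^*]. \tag{15}$$
This confines much of the cluster's mass to $O(s_0)$ sites. We improve the bound in finitely many steps.

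Let $n=\lceil20\gamma/\kappa\rceil$. The *children* of $(j,K)$ are the pairs
$$(j_i,K')=(j+i\Lambda K',\,K'),\qquad K'=K/\Lambda^2,\quad1\le i\le n.$$
We use at most $1/\kappa$ generations of descendants of $(j_0,K_0)$. So there are boundedly many pairs, and all have $K\ge\Lambda^{-C}M$.

### 6.2 Geometry

Suppose $\ell_{j,K}\le s$, where $p\le s\le s_0$. Let $X$ be the first index with $\bar J_X\ge j-2K$. Then
$$J_x\le j-K\quad(x<X),\qquad J_x\ge j+K\quad(x\ge X+C_2s). \tag{16}$$
Indeed, at most $Cs$ indices have $|\bar J_y-j|\le3K$, whereas a descent by $K$ takes about $K/\rho_c\gg s$ steps or more. So after $X$ the sequence $\bar J$ stays above $j-3K$, exceeds $j+3K$ within $Cs$ steps, and then stays above $j+2K$. Now (2) gives (16).

Call $[X,X+C_2s]$ the *pile*. Three facts follow from (2) and (16).

- **(G1)** Some site in the window holds at least $cK/s$ particles.
- **(G2)** If $(j,K)$ is not spanned, then for every $x$ the pile holds at least $K/2$ particles at sites other than $x$.
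- **(G3)** If $J_x>j-K$, then $J_y\ge\min(J_x-Cs,\,j+K)$ for all $y\ge x$. If $J_x<j+K$, then $J_y\le\max(J_x+Cs,\,j-K)$ for all $y\le x$.

### 6.3 An unspanned period has little activity

Put $C_3=2C_2+4$.

**Lemma 7.** Assume the conclusions of Lemma 3. Let $p^2\le s\le s_0$, let $t_1$ be a jump time, and let $t_2\le\tau^*$. Suppose that on $[t_1,t_2)$ the pair $(j,K)$ is not spanned and $\ell_{j,K}\le s$. Then
$$\int_{t_1}^{t_2}\sum_{|x-X_t|\le C_3s}g_x\omega_x\lesssim Ms^2+pM^2.$$

*Proof.* Assume for now that $|X_t-X_{t_1}|\le\sqrt{sR}$ on $[t_1,t_2)$. Let
$$A(r)=\int_{t_1}^{t_2}\sum_{|x-X_t|\le r}g_x.$$
For $C_3s\le r\le M/2$, fact (G2) gives $\bar\eta_{2r}(x)\ge K/(8r)$ whenever $|x-X_t|\le r$. Apply Lemma 3(c) with range $2r$, centre $X_{t_1}$, $S=\sqrt{2rR}$ and $\delta=1$. The weight $\chi$ is negligible beyond distance $\Lambda S$. With $r'=4\Lambda\sqrt{rR}$ we obtain $(K/r)A(r)\le CA(r')+C\Lambda rR^2$, and hence
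$$\frac{A(r)}{r^2}\le\Lambda^C\Big(\frac{A(r')}{r'^2}+M\Big).$$
The map $r\mapsto r'$ halves $\log(16\Lambda^2R/r)$. After $O(\log(1/\varepsilon))$ iterations we have $r>M/2$, where $A(r)\lesssim Mr^2$ by (7). Therefore
$$A(r)\lesssim Mr^2\qquad\text{for all }r\ge C_3s. \tag{17}$$

Next we bound the motion of $X$. By (16), one jump moves $X$ by at most $C_2s$. Mark the successive times at which $X$ has moved by at least $(C_2+2)s$ since the previous mark, starting from $t_1$. Between two marks, an average $Y_z$ of radius $s$ placed between the two piles changes by at least $2K$. Its support stays within $C_3s$ of $X_t$. By Lemma 3(b), this uses an amount $\gtrsim Ms^2$ of $A(C_3s)$.

By (17) there are therefore $\lesssim1$ marks, and
$$|X_t-X_{t_1}|\lesssim s.$$
Since $s\le M^{1-3\kappa}$, this bound is $o(\sqrt{sR})$. Applying it up to a first violation of our initial assumption shows that no violation occurs.

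Finally, $\omega_x\le2\bar\eta_p(x)+2\rho_c$. Choose $S\ge\sqrt{pR}$ with $S\lesssim s+\sqrt{pM}$, such that all the sites in the statement lie within $S$ of $X_{t_1}$. Lemma 3(c), with $r=p$ and $\delta=1$, bounds the integral by $CA(2\Lambda S)+C\Lambda pR^2$. Now use (17). ∎

### 6.4 One child stays narrow

**Lemma 8.** Let $p^2\le s\le s_0$. Let $t_1<\tau^*$ be a stopping time at which $(j,K)$ ceases to be spanned and $\ell_{j,K}\le s$. Let $t_2$ be the first later time at which it is spanned, or $\ell_{j,K}>s$, or $\tau^*$ is reached.

Then all its children are spanned at $t_1$. Moreover, with conditional probability at least $1-CM^{-5\gamma}$, either the conclusions of Lemma 3 fail or some child satisfies $\ell_{j_i,K'}\le sM^{-\kappa}$ throughout $[t_1,t_2)$.

*Proof.* Write $\ell_i=\ell_{j_i,K'}$. One jump changes heights by at most one, and $j_i-j\le nK/\Lambda$. So the children are spanned at $t_1$, and (G3) gives $\ell_i(t_1)\le Cp$.

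Put $s'=sM^{-2\kappa}$. By (14), (16) and Lemma 7, the conclusions of Lemma 3 imply
$$\int_{t_1}^{t_2}|\mathcal L\ell_i|\lesssim s^2/M+p\le2sM^{-3\kappa}.$$
We may therefore also stop when any of these integrals reaches $s'$.

We next show that one jump can appreciably change at most two of the $\ell_i$ that exceed $C_4p$. Among the periodic copies of the height that jumps, at most one lies within $p$ of the pile. Call it $J_x$; the others have negligible effect. Put $v_\pm=J_{x\pm p}$ and $d=\Lambda K'/3$. There are three cases.

- If $j_i\le v_--d$ or $j_i\ge v_++d$, then $\ell_i$ changes negligibly, by (2) and (12).
- If $v_-+d\le j_i\le v_+-d$, then (G3) gives $\ell_i\le C_4p$ before and after the jump.
- Otherwise $j_i$ is within $d$ of $v_-$ or $v_+$. This holds for at most two indices $i$.

Define $\varphi$ by $\varphi(0)=0$ and
$$1/\varphi'(y)=s'+4y+2n\min(y,C_4p).$$
Then $\varphi''=-\lambda\varphi'^2$, where $\lambda=2n+4$ below $C_4p$ and $\lambda=4$ above it. Freeze each $\ell_i$ when it first exceeds $sM^{-\kappa}$, and set
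$$Z=\exp\sum_i\varphi(\ell_i).$$

Consider one jump, with increments $w_i$, and discard the negligible increments of the first case. The remaining indices satisfy
$$\sum_i\frac1{\lambda_i}\le\frac24+\frac n{2n+4}\le1.$$
By Cauchy–Schwarz, the second derivative of $Z$ along the jump is
$$Z\Big[\Big(\sum_i\varphi'(\ell_i)w_i\Big)^2-\sum_i\lambda_i\big(\varphi'(\ell_i)w_i\big)^2\Big]\le0.$$
Since $Z\le M^C$ and $\varphi'\le1/s'$, the drift of $Z$ is at most $Z\sum_i|\mathcal L\ell_i|/s'$ plus a negligible amount. Also $Z(t_1)\le e^n$. So the stopped process has conditional expectation at most $2e^{2n}$.

If all $n$ coordinates have been frozen, then $Z\ge M^{\kappa n/4}\ge M^{5\gamma}$. Markov's inequality finishes the proof. ∎

### 6.5 Proof of Proposition 2(b)

Let $s_k=s_0M^{-k\kappa}$, and let $k_*$ be the first $k$ with $s_k<p^2$. Then $s_{k_*}\ge p$.

Apply Lemma 8, with $s=s_k$, to every pair of generation $k<k_*$ at every eligible time. Each such time is a jump within one of boundedly many windows. The expected number of these jumps is at most $CMR^{2\gamma+1}\le M^{4\gamma}$. So all the applications succeed outside an event of probability $CM^{-\gamma}$. Assume that they do, and that (15) holds.

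Fix $t\in[\sigma,\tau^*)$. Call a pair of generation $k$ *good* if it is spanned at some time $t'\in[\sigma,t]$ and has $\ell\le s_k$ on $[t',t]$. The pair $(j_0,K_0)$ is good.

Suppose a good pair of generation $k<k_*$ is not spanned at time $t$. Lemma 8, applied at the last time it ceased to be spanned, gives a good child. Hence either some pair is spanned at time $t$, or some pair of generation $k_*$ is good. In both cases, using (G1) in the second, some site in one of the windows holds at least $M^{1-3\beta}$ particles.

This holds for every $t\in[\sigma,\tau^*)$. By (7),
$$(\tau^*-\sigma)M^{\gamma(1-3\beta)}\lesssim M^3,$$
so $\tau^*\le\sigma+M^\alpha$. If $\sigma\le M/2$, this is less than $M$, and (8) gives $\tau^*=t_M^*$. ∎

## 7. Proof of the theorem

### 7.1 Iteration over scales

We always have $t_{2M}\le t_M^*$. Suppose the conclusions of Proposition 2 hold at scales $M$ and $2M$, and $\sigma_M\le M/2$. Then
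$$\sigma_{2M}\le t_M^*\le\sigma_M+M^\alpha\le M. \tag{18}$$
An $M$-regular configuration is regular at all larger scales, and the failure probabilities are summable over dyadic scales. So (18) can be iterated through all scales allowed in Proposition 2.

### 7.2 The first cluster

Consider i.i.d. initial data. Let $M_1=(\log L)^{1/3}$, and let $M_0$ be the smallest $2^kM_1$ that is at least $(\log L)^{2/\varepsilon}$. Sums over $M$ below run over the scales $2^kM_1$. Put
$$t_0=M_1^\alpha+\sum_{M_1\le M<M_0}M^\alpha\le M_0/2.$$
We claim that
$$\mathbb P(\sigma_{M_0}>t_0)\le\exp(-L^{1-o(1)}). \tag{19}$$

First run the process on an auxiliary ring of $L'=M_0^{2\gamma+2}$ sites. Proposition 2 applies there at all scales from $M_1$ to $M_0$. Choose $\rho_2\in(\rho_1,\rho)$ and an integer $Q$ with $(1-1/Q)\rho_2>\rho_1$. By Chernoff bounds, with probability tending to one all intervals satisfy
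$$\rho_2|I|-\tfrac12\sqrt{M_1}\le\eta(I)\le2\rho|I|+\tfrac12M_1.$$

Number the particles from site $0$ rightwards. Move those numbered $Q,2Q,\dots,(M_1/2)Q$ to site $0$. This takes at most $CM_1^2$ jumps. An interval of length at most $L'$ loses at most $\eta(I)/Q+2$ particles and gains at most $M_1/2$. The resulting configuration is therefore $M_1$-regular, and it has $\sigma_{M_1}=0$.

All nonzero rates lie between $c$ and $(L')^C$. So the probability that these jumps are the first to occur, and finish by time $M_1^\alpha$, is at least
$$\exp(-CM_1^2\log L')=L^{-o(1)}.$$
By the strong Markov property and (18), $\sigma_{M_0}\le t_0$ on the auxiliary ring with probability at least $L^{-o(1)}$.

To transfer this to the original ring, replace $g(n)$ by $g(n\wedge M_0)$. This does not change the law of $\sigma_{M_0}$. Construct the modified process from independent marked Poisson clocks of rate $CM_0^{2\gamma}$ on the edges. Let $E_x$ be the event that, by time $t_0$,

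- site $x$ has held at least $M_0^{1-120\varepsilon}$ particles, and
- no chronological chain of clock rings connects distance $L'/3$ from $x$ to $x$.

Such a chain has probability at most $e^{-L'}$. By translation invariance on the auxiliary ring, $\mathbb P(E_x)\ge L^{-o(1)}$.

The event $E_x$ depends only on the initial data and clocks within distance $L'/3+1$ of $x$. It therefore has the same probability on the original ring, which contains $\lfloor L/L'\rfloor$ independent copies. This proves (19).

For Poisson data we may instead take $M_1=(\log L)^{1-\beta}$ and simply require $\eta_0(0)=M_1/2$ on the auxiliary ring. This has probability $\exp(-O(M_1\log M_1))=L^{-o(1)}$, and the rest of the argument is unchanged.

By Chernoff bounds, the initial configuration on the original ring is $M_0$-regular with probability $1-o(1/L)$. Uniformly placed particles are Poisson data conditioned on an event of probability at least $cL^{-1/2}$. So in that case too, regularity and $\sigma_{M_0}\le t_0$ hold with probability tending to one.

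### 7.3 Upper bounds

Let $M_f$ be the largest scale with $M_f^{1+3\varepsilon}\le L$. By (18), with probability tending to one,
$$t_{M_f}^*\le2\sum_{M_1\le M\le M_f}M^\alpha. \tag{20}$$
At time $t^*_{M_f}$ the total activity of the ring is at least $M_f^{3+10\varepsilon}\ge cM_f^\varepsilon L^3$.

The total mass $N$ satisfies $N/L\to\rho$ in probability. Condition on an initial configuration with $N/L$ close to $\rho$. Before $T_L$, every site has $(N-\eta_x)/(L-1)-\rho_c\ge c>0$. Lemma 1(a) then gives
$$\mathbb E\int_0^{T_L}\sum_{x\bmod L}g_x\le CL^3.$$
By Markov's inequality, $T_L\le t^*_{M_f}$ with probability tending to one.

If $\gamma>3$, choose $\beta$ so small that $\alpha<0$. Then (20) gives $T_L\le CM_1^\alpha$. As $\alpha\to3-\gamma$ when $\beta\to0$, the two choices of $M_1$ give the two upper bounds in part 1.

If $\gamma\le3$, then $\alpha>0$ and (20) gives $T_L\le CL^\alpha$. Since $\beta$ is arbitrarily small, $T_L\le L^{3-\gamma+o(1)}$.

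### 7.4 Lower bounds

Let $\phi$ be smooth and even, with values in $[0,1]$, equal to $1$ near $0$ and supported in $[-1,1]$. For small $\delta>0$ put $k(i)=\phi(i/(\delta L))$ and
$$P=\sum_{x\bmod L}\eta_x(k*\eta)_x\ge\max_x\eta_x^2.$$
By (5),
$$\mathcal LP=2a\sum_{x\bmod L}g_x(\Delta k*\eta)_x\le CN^{\gamma+1}(\delta L)^{-2}.$$
With probability tending to one, $N\le2\rho L$ and $P(0)\le C\delta L^2$. Optional stopping gives
$$\mathbb P(T_L\le sL^{3-\gamma})\le o(1)+C\delta+Cs/\delta^2.$$
Taking $\delta=s^{1/3}$ completes part 2.

Finally, with probability tending to one, all initial occupations are at most $m=C\log L$. Until some occupation reaches $2m$, each site receives particles at rate at most $Cm^{2\gamma}$. Its number of arrivals by time $(\log L)^{-2\gamma}$ is dominated by a Poisson variable of bounded mean, which is at least $m$ with probability $o(1/L)$. A union bound gives the lower bound in part 1. ∎
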